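\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Assignment Maximization in Equilibrium: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Afacan, B\'o, and Turhan that no individually rational mechanism dominates an efficient assignment maximizing mechanism in the number of students assigned in equilibrium. The proof uses one truncation of the preferences and one extension of a single list. It also closes a gap in the original argument, and it applies to the fair assignment maximizing mechanisms, for which the question was left open.
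\end{abstract}

\maketitle

\noindent\emph{Keywords}: Matching, School Choice, Maximal Matching, Nash Equilibrium.

\section{Introduction}

In this paper, we revisit the question of whether a designer can place more students in schools when students report their preferences strategically. \citet{abt} introduce the efficient assignment maximizing ($EAM$) mechanisms, which place as many students as the reports allow. Their main result, Theorem 3, says that no individually rational mechanism does at least as well in equilibrium at every problem and strictly better at some problem.\footnote{Theorem numbers and comments on proofs refer to the arXiv version of December 2020. We have not examined the proofs in the journal version.}

The original argument first determines all equilibrium outcomes of an $EAM$ mechanism. It then proves a lemma comparing the equilibria of two mechanisms, and truncates preferences one student at a time, reconsidering the equilibria of both mechanisms in each round. We need neither the characterization, nor the lemma, nor the iteration. We truncate all lists at once at the serial dictatorship outcome and take a single equilibrium of the rival mechanism. That profile remains an equilibrium either when the truncation is undone or when one student adds a school with a vacant seat to her list. In both cases it assigns too few students.

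The second case is missing from the original argument, as we show by example. Our proof also yields the same conclusion for the fair assignment maximizing ($FAM$) mechanisms.

\section{Related Literature}

The model, the mechanisms, and the idea of truncating at the serial dictatorship outcome are due to \citet{abt}. Theirs is the only earlier proof of the theorem that we know. Truncation is also the standard tool for ruling out strategy-proof Pareto improvements \citep{apr,am}.

The closest other work is \citet{ad}. They show that an individually rational and strategy-proof mechanism cannot improve on the size of one that is, in the terms of their 2018 working paper, non-wasteful, truncation-invariant, and extension-responding. The pairing of truncations with extensions therefore already appears there. Their rival mechanism is evaluated at truthful reports, whereas ours may be manipulable and is evaluated at its Nash equilibria. To carry an equilibrium from one problem to another, we use the observation behind the monotonicity condition of \citet{maskin}.

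Supporting a stable matching in equilibrium by having each student ask for her own school is a familiar construction \citep{es,hk}, which \citet{abt} also use. For completeness we reprove their result that $EAM$ mechanisms are maximal and efficient, although the equilibrium analysis does not rely on it. Maximality there is the exchange property of transversal matroids \citep{ef}, which also underlies the priority mechanisms of \citet{rsu}. For efficiency we follow the cycle argument of \citet{abt}.

\section{Model}

Fix a \textbf{market} $(I,S,\succ,q)$, where $I$ and $S$ are finite sets of students and schools, and school $c$ has a strict priority order $\succ_c$ over $I$ and $q_c$ seats. A \textbf{problem} is a profile $P=(P_i)_{i\in I}$ of strict preferences over $S\cup\{\emptyset\}$, where $\emptyset$ stands for being unassigned. We write $R_i$ for the weak version of $P_i$. School $c$ is \textbf{acceptable} to $i$, or on her \textbf{list}, if $c\,P_i\,\emptyset$.

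A \textbf{matching} $\mu$ gives each student $i$ an option $\mu_i\in S\cup\{\emptyset\}$, so that the set $\mu_c$ of students at each school $c$ has at most $q_c$ members. The school is \textbf{full} if $|\mu_c|=q_c$. Student $i$ is \textbf{assigned} if $\mu_i\ne\emptyset$, and the \textbf{size} $|\mu|$ is the number of assigned students.

A matching is \textbf{individually rational} if it places students only at acceptable schools. Such a matching is \textbf{maximal} if no individually rational matching is larger, and \textbf{efficient} if no other matching is weakly preferred by all students. A \textbf{mechanism} maps reported profiles to matchings. It has one of these properties if its outcome always has it with respect to the reports.

Student $i$ \textbf{desires} school $c$ at $\mu$ if $c\,P_i\,\mu_i$. Given a priority structure, an individually rational matching is \textbf{stable} if, whenever $i$ desires $c$, school $c$ is full and all its students have higher priority there than $i$.

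\subsection{Efficient Assignment Maximizing Mechanisms}

An $EAM$ mechanism $\psi$ has a fixed enumeration $i_1,\dots,i_n$ of the students, and treats a reported profile $P$ as follows.

\textbf{Step 1.} Start with all individually rational matchings. In round $k=1,\dots,n$, if some remaining matching assigns $i_k$, discard those that do not. Select any matching that survives all rounds.

\textbf{Step 2.} As long as there is an improving chain or cycle, carry one out. These are sequences of distinct students in which each desires the school of the next, and the last desires a school with a vacant seat (a chain) or the school of the first (a cycle). Each student in the sequence moves to the school in question.

Step 2 harms nobody and unassigns nobody. It therefore ends, and its result is also a survivor of Step 1. This gives the following property.
\begin{itemize}
\item[(L)] If $j$ is unassigned at $\psi(P)$, then no matching that is individually rational at $P$ assigns both $j$ and all the earlier students assigned at $\psi(P)$.
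\end{itemize}
Indeed, such a matching would survive until $j$'s round, and that round would then discard $\psi(P)$.

\begin{thm}[\citealp{abt}, Theorem 1]\label{thm:max}
The outcome of an $EAM$ mechanism is always maximal and efficient.
\end{thm}

Let $\rhd$ be the priority structure in which every school ranks the students by the enumeration, earlier students first. Every problem has a $\rhd$-stable matching, namely the outcome of serial dictatorship, in which $i_1,\dots,i_n$ take in turn their best remaining option.

\subsection{Fair Assignment Maximizing Mechanisms}

A $FAM$ mechanism starts from the outcome of an $EAM$ mechanism. As long as some unassigned student $j$ lists a school $c$ that holds a student $i$ with $j\succ_c i$, it picks such a pair $(j,c)$ and gives $j$ the seat of the lowest-priority student at $c$, who becomes unassigned. Each replacement raises the priority of a seat's holder, so the process ends.

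\section{Incentives and Equilibrium Analysis}

A profile of reports $Q$ is an \textbf{equilibrium} of a mechanism $\phi$ at problem $P$ if no student $i$ can obtain an option that $P_i$ ranks above $\phi_i(Q)$ by changing only her own report. We then call $\phi(Q)$ an \textbf{equilibrium outcome} at $P$. Observe that $Q$ remains an equilibrium under any change of the problem that preserves, for each $i$, the set of options ranked above $\phi_i(Q)$.

As in \citet{abt}, only mechanisms that have an equilibrium at every problem are compared. The next result shows that $EAM$ mechanisms qualify, and it is all that we need to know about them.

\begin{prop}\label{prop:eq}
Let $\psi$ be an $EAM$ mechanism. At any problem, every $\rhd$-stable matching is an equilibrium outcome of $\psi$.
\end{prop}

\begin{defn}
Mechanism $\phi$ \textbf{size-wise dominates} $\psi$ \textbf{in equilibrium} if, at every problem, each equilibrium outcome of $\phi$ is at least as large as each equilibrium outcome of $\psi$, and at some problem all these inequalities are strict.
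\end{defn}

We can now state the main theorem. Its proof, like those of the results above, is in the Appendix.

\begin{thm}[\citealp{abt}, Theorem 3]\label{thm:main}
Let $\psi$ be an $EAM$ mechanism in an arbitrary market. Then no individually rational mechanism size-wise dominates $\psi$ in equilibrium.
\end{thm}

Step 2 of the original proof claims that an equilibrium of the rival mechanism at the truncated problem is also one at the initial problem, because truncation keeps the order of the schools. This inference fails for a student whom the equilibrium leaves unassigned. Take two schools $a,b$ with one seat each, and let
\[
P_{i_1}:\ a,b,\emptyset;\qquad P_{i_2}:\ a,\emptyset.
\]
Let $\psi$ use the enumeration $i_1,i_2$, and let $\phi$ be the serial dictatorship in which $i_2$ chooses first. In every equilibrium at $P$, $\psi$ assigns one student and $\phi$ assigns two. Once $i_1$'s list is truncated after $a$, both mechanisms assign one student, and truth-telling is an equilibrium of $\phi$. Those reports are not an equilibrium at $P$, where $i_1$ gains by listing $b$. The example does not contradict the theorem: $\phi$ does worse than $\psi$ at a third problem, in which $i_1$'s list is $a$ and $i_2$'s list is $a,b$. Case 2 of our proof finds such a problem in general.

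\citet{abt} note that they have no counterpart of Theorem \ref{thm:main} for $FAM$ mechanisms. Our argument supplies one.

\begin{cor}
Theorem \ref{thm:main} also holds when $\psi$ is a $FAM$ mechanism.
\end{cor}

\begin{proof}
Replace $\rhd$ by $\succ$, for which every problem has a stable matching \citep{gs}. In the proof of Proposition \ref{prop:eq} we still have $\psi(Q)=\sigma$, since the unassigned students list nothing. A profitable deviation would again leave unassigned a student $j$ who lists the deviator's school and has higher priority there, so the mechanism could not have stopped. The proposition thus holds for $\psi$, and the proof of Theorem \ref{thm:main} applies without further change.
\end{proof}

\section*{Appendix}

\subsection*{Proofs}

\subsubsection*{Theorem \ref{thm:max}}

Let $\mu$ be the outcome, and let $\nu$ be a maximal matching that agrees with $\mu$ on as many students as possible. Suppose that $\mu_i=c\in S$ and $\nu_i=\emptyset$. By maximality $c$ is full at $\nu$, so it holds a student outside $\mu_c$. Giving her seat to $i$ keeps the size and increases the agreement, a contradiction. Thus $\nu$ assigns everyone assigned at $\mu$, and by (L) nobody else. Hence $\mu$ is maximal.

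Now suppose that all students weakly prefer some $\mu'\ne\mu$. Each student $i$ with $\mu'_i\ne\mu_i$ desires the school $\mu'_i$, which is full at $\mu$ because no improving chain remains. Let $i$ point to a student who leaves that school in passing from $\mu$ to $\mu'$. Following the pointers yields an improving cycle at $\mu$, a contradiction.\qed

\subsubsection*{Proposition \ref{prop:eq}}

Let $\sigma$ be $\rhd$-stable. Let $Q$ be a profile in which each student $i$ lists only $\sigma_i$, or nothing if $\sigma_i=\emptyset$. By individual rationality and (L), $\psi(Q)=\sigma$.

Suppose that $i$ gains by deviating. She then obtains a school $c$ that she desires at $\sigma$, so $\sigma_c$ consists of $q_c$ students with higher priority than $i$. One of them, $j$, loses her place, and is unassigned because she lists only $c$. Giving $i$'s seat to $j$ produces a matching that contradicts (L).\qed

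\subsubsection*{Theorem \ref{thm:main}}

Here ``stable'' means $\rhd$-stable. Suppose that an individually rational mechanism $\phi$ size-wise dominates $\psi$ in equilibrium. By Proposition \ref{prop:eq}:
\begin{itemize}
\item[(a)] at every problem, each equilibrium outcome of $\phi$ is at least as large as each stable matching;
\item[(b)] at some problem $P$, all these inequalities are strict.
\end{itemize}
Let $\sigma$ be stable at $P$. Since $\phi$ has an equilibrium at $P$, (b) implies that some school $s$ is not full at $\sigma$.

Obtain a problem $T$ from $P$ by moving $\emptyset$ to just below $\sigma_i$ for every student $i$ assigned at $\sigma$. Then $\sigma$ is stable at $T$ as well. Let $Q$ be an equilibrium of $\phi$ at $T$, and put $\mu=\phi(Q)$. Any student can secure $\emptyset$ by listing nothing, so $\mu$ is individually rational at $T$. Therefore
\begin{equation}\label{eq:better}
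\mu_i\,R_i\,\sigma_i\quad\text{for every student $i$ assigned at $\mu$.}
\end{equation}
If a school $c$ is not full at $\sigma$, nobody desires it there, so \eqref{eq:better} gives $\mu_c\subseteq\sigma_c$. If it is full, then $|\mu_c|\le q_c=|\sigma_c|$. Hence
\begin{equation}\label{eq:size}
|\mu|\le|\sigma|.
\end{equation}

\textbf{Case 1.} \emph{Every student assigned at $\sigma$ is assigned at $\mu$.} Then \eqref{eq:better} gives $\mu_i\,R_i\,\sigma_i$ for all $i$, so $P_i$ and $T_i$ rank the same options above $\mu_i$. Thus $Q$ is an equilibrium at $P$, and (b) gives $|\mu|>|\sigma|$, contradicting \eqref{eq:size}.

\textbf{Case 2.} \emph{Some student assigned at $\sigma$ is unassigned at $\mu$.} Applying (a) at $T$ gives $|\mu|\ge|\sigma|$, so some student $j$ is assigned at $\mu$ but not at $\sigma$. She does not desire $s$ at $\sigma$, so $s$ is unacceptable under $T_j=P_j$. Obtain a problem $E$ from $T$ by appending $s$ to the end of $j$'s list. School $s$ is still ranked below $\mu_j$, so $Q$ is an equilibrium at $E$.

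Now modify $\sigma$ by placing $j$ in a vacant seat at $s$. The resulting matching is stable at $E$: it is individually rational, every student desires the same schools as before, and those schools have the same students because $s$ is not among them. Applying (a) at $E$ gives $|\mu|\ge|\sigma|+1$, again contradicting \eqref{eq:size}.\qed

\end{document}
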